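\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\hub}{hub}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title{Waking Up Robots in Trees, Planar Graphs, and Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the Freeze-Tag problem one robot has to wake up a sleeping swarm as fast as possible, helped by every robot that is already awake. We give a randomized polynomial-time constant-factor approximation algorithm for weighted trees, planar graphs and, more generally, graphs that exclude a fixed minor.
\end{abstract}

\section{Introduction}

The Freeze-Tag problem asks how quickly a swarm of robots can be activated when activation requires physical contact. It was introduced by Arkin et al.~\cite{soda,journal} in 2002. It also models the distribution of data by couriers and the design of multicast trees of bounded degree~\cite{journal,kls}.

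We first fix some notation. A set $V$ of $n$ robots is placed on the vertices of a connected graph $G$ with non-negative edge lengths. Several robots may share a vertex, and $d(u,v)$ is the distance between the initial positions of $u$ and $v$. A \emph{tree on} $S\subseteq V$ is a rooted tree with vertex set $S$ in which every vertex has at most two children. An arc $(u,v)$ has length $d(u,v)$, and the \emph{height} of the tree is the largest length of a root-to-leaf path. We let $N$ be the maximum of $n$, the number of vertices of $G$, and $2^9$, and we put $m=\lceil\log N\rceil$. Logarithms are binary.

\vspace{3mm}
\begin{tabular}{l p{9.5cm}}
{\sc Problem:} & Freeze-Tag\\
{\sc Input:} & A graph $G$ with edge lengths, the robots $V$, and a robot $r\in V$, which is the only one awake at time $0$.\\
{\sc Goal:} & A schedule that minimizes the \emph{makespan}, the time at which all robots are awake. Awake robots move at unit speed and can wake the robots they reach.
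\end{tabular}
\vspace{3mm}

The optimal makespan $\OPT$ equals the minimum height of a tree on $V$ whose root is $r$ and has one child~\cite{journal}. Our main result is that $\OPT$ can be approximated within a constant factor in polynomial time whenever $G$ excludes a fixed minor. This was open even when $G$ is a tree. We begin by reviewing the published bounds.

\paragraph{General graphs.}
Arkin et al.~\cite{journal} observed that an $O(\log n)$-approximation is easy, and proved that a ratio below $5/3$ is NP-hard to achieve. K\"onemann, Levin, and Sinha~\cite{kls} obtained the ratio $O(\sqrt{\log n})$ through the degree-bounded minimum diameter spanning tree problem. To our knowledge no better ratio has been published; see also~\cite{bcgh}. For unweighted graphs with exactly one robot per vertex a constant ratio is known~\cite{spaa}.

\paragraph{Stars and trees.}
The problem is NP-hard on weighted stars, where it has a $14$-approximation~\cite{journal}. For ultrametrics, which are special tree metrics, the ratio $2^{O(\sqrt{\log\log n})}$ was shown in~\cite{soda}. For general trees, Arkin et al.~\cite[Table~1]{journal} leave the approximability open, between NP-hardness and the ratio $O(\sqrt{\log n})$.

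\paragraph{Geometric instances.}
There is a PTAS for $L_p$ spaces of fixed dimension~\cite{journal}. It does not cover obstacles. Polygonal domains are studied in~\cite{polygons}.

\paragraph{Our results.}
We give a randomized polynomial-time $O(1)$-approximation algorithm for graphs that exclude a fixed minor and for graphs of polylogarithmic treewidth (Theorem~\ref{thm:classes}). Edge lengths and the placement of the robots are arbitrary. Constant ratios follow for polygons with holes, and for the degree-bounded minimum diameter spanning tree problem in all these metrics. The constants are large and we have not tried to reduce them. Our method does not give a constant ratio for arbitrary graphs.

The starting point is the algorithm of Frati, Gaspers, Gudmundsson, and Mathieson~\cite{fggm} for minimizing the diameter by edge insertions. They greedily choose cluster centers that approximate the unknown optimum, and they compute a minimum height tree by dynamic programming over subsets. A whole swarm is too large for such a dynamic program, so we use it to build the clusters themselves, each a low tree on $\log N$ robots. Every dense part of the optimum meets a greedy packing of these clusters. One step from a cluster to the next then multiplies the number of awake robots by $\log N$. This gain pays for guessing which of polylogarithmically many separator levels the step passes through. Once the levels are fixed, a small linear program tells us how to join the clusters. Its conditional capacity constraints are inspired by those used for max-min degree arborescences~\cite{bcg,cck}, and its rounding by the conditional sampling of Garg, Konjevod, and Ravi~\cite{gkr}.

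\section{Small Trees with Bounded Height}\label{sec:small}

Fix $t>0$ and give an arc $(u,v)$ the \emph{rounded length} $w(u,v)=\lceil m\, d(u,v)/t\rceil$. A tree on at most $m$ robots is \emph{$t$-short} if its height under $w$ is at most $2m$. A tree on at most $m$ robots with height at most $t$ is $t$-short, and a $t$-short tree has height at most $2t$.

\begin{theorem}\label{thm:small}
Given $U\subseteq V$, a price $p(v)\ge 0$ for each $v\in U$, an integer $1\le\mu\le m$, and $t>0$, we can find in polynomial time a $t$-short tree on $\mu$ robots of $U$ with minimum total price, or decide that there is none.
\end{theorem}

\begin{proof}
We combine a subset recurrence in the style of~\cite{dw,fggm} with color coding. By~\cite{ayz} we can construct $2^{O(\mu)}\log n$ colorings $\chi:U\to\{1,\dots,\mu\}$ such that every set of $\mu$ robots receives distinct colors in one of them. Fix a coloring. For $u\in U$, a color set $S$, and $0\le j\le 2m$, let $\gamma(u,S,j)$ be the minimum price of a tree with root $u$ and rounded height at most $j$ that uses each color of $S$ once and no other color. This value is infinite if $\chi(u)\notin S$. Otherwise,
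\[
\gamma(u,S,j)=p(u)+\min_{S_1\uplus S_2=S\setminus\{\chi(u)\}}\big(\eta(u,S_1,j)+\eta(u,S_2,j)\big),
\]
where $\eta(u,\emptyset,j)=0$ and, for $S'\ne\emptyset$,
\[
\eta(u,S',j)=\min_{v\in U:\;w(u,v)\le j}\gamma(v,S',j-w(u,v)).
\]
Indeed, the root has at most two subtrees, and subtrees with disjoint color sets are disjoint. We return the best tree over all colorings and roots. The running time is $2^{O(m)}=N^{O(1)}$ times a polynomial.\qed
\end{proof}

We also need to cut a large tree into smaller ones. Let $T$ be a tree on some robots, and let $\theta(v)$ be the length of the path in $T$ from the root to $v$. List the robots of $T$ in in-order, treating an only child as a left child. For a non-empty interval $I$ of this list, let $\tp(I)$ be the lowest common ancestor of its robots. For $\tau\ge0$ let
\[
I(\tau)=\{v\in I:\theta(v)\le\theta(\tp(I))+\tau\}.
\]

\begin{lemma}\label{lem:interval}
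The robot $\tp(I)$ belongs to $I$, and there is a tree on $I(\tau)$ with root $\tp(I)$ and height at most $\tau$.
\end{lemma}

\begin{proof}
The lowest common ancestor of the two ends of $I$ lies between them in the list. Its subtree is an interval, and so contains $I$. Hence this robot is $\tp(I)$. Removing it splits $I$ into at most two intervals. Make their tops its children, and recurse. Every arc $(u,v)$ of the resulting tree on $I$ leads to a descendant in $T$, so $d(u,v)\le\theta(v)-\theta(u)$. Thus $I(\tau)$ induces a subtree that contains the root and has height at most $\tau$.\qed
\end{proof}

\section{Large Trees with Bounded Height}\label{sec:large}

We use the structure of $G$ only through the following notion.

\begin{definition}
A \emph{hierarchy} $\Pi$ of depth $D$ is a sequence of partitions $\Pi_1,\dots,\Pi_D$ of $V$, where $\Pi_1=\{V\}$ and each partition refines the previous one. Each class of each partition is assigned a robot of $V$, its \emph{hub}. We write $\hub_a(x)$ for the hub of the class of $x$ in $\Pi_a$, and we set
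\[
d_\Pi(x,y)=\min_a\ \big(d(x,\hub_a(x))+d(\hub_a(x),y)\big),
\]
where $a$ ranges over the indices for which $x$ and $y$ share a class of $\Pi_a$.
\end{definition}

\begin{definition}
Let $\kappa,\lambda\ge1$ be integers. A family of instances is \emph{$(\kappa,\lambda)$-separable} if we can sample in polynomial time a hierarchy $\Pi$ of depth at most $m^\kappa$ with $\E[d_\Pi(x,y)]\le\lambda\,d(x,y)$ for all $x,y\in V$.
\end{definition}

In this section and the next, the instances are $(\kappa,\lambda)$-separable. Put $\alpha=154\lambda$ and $\beta=40(\kappa+5)$. We show how to find a low tree whose size is a fixed power of the best possible size.

\begin{theorem}\label{thm:large}
There is a randomized polynomial-time algorithm that, given $U\subseteq V$, an integer $b\ge1$, and $t>0$, either gives up or returns a tree on exactly $\lceil 2^{b/\beta}\rceil$ robots of $U$ with height at most $\alpha t$. If there is a tree $T$ on $2^b$ robots of $U$ with height at most $t$, then the algorithm gives up with probability at most $N^{-4}$.
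\end{theorem}

Any tree can be made smaller by deleting leaves, so lower bounds on sizes suffice. If $2^b>|U|$ we give up. Otherwise let
\[
q=\lceil 4(\kappa+5)\log m\rceil\le 5(\kappa+5)\log m,\qquad Q=2^q,\qquad \ell=\lfloor b/(4q)\rfloor .
\]
If $\ell=0$, then $\lceil2^{b/\beta}\rceil\le\min\{m,2^b\}$, and Theorem~\ref{thm:small} does the job. So assume $\ell\ge1$, and put
\[
K=4\ell,\qquad \tau=t/\ell,\qquad \Lambda=36\lambda t .
\]
Note that $Q^K\le 2^b\le n$ and $\ell\le m$.

\subsection{Clustering}

Using Theorem~\ref{thm:small}, repeatedly select a $\tau$-short tree on $m$ robots of $U$ that is disjoint from those selected before, until none is left. The selected trees are the \emph{clusters}. Each has height at most $2\tau$. Let $W$ be the set of their robots.

For the analysis in this subsection and the next, suppose that the tree $T$ of Theorem~\ref{thm:large} exists. Intervals and the function $\theta$ refer to $T$.

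\begin{lemma}\label{lem:cluster}
Every interval $I$ has a \emph{representative} $z(I)\in I$ such that $d(z(I),\tp(I))\le\tau$, and such that $z(I)\in W$ whenever $|I(\tau)|\ge m$.
\end{lemma}

\begin{proof}
If $|I(\tau)|<m$, take $z(I)=\tp(I)$. Otherwise, Lemma~\ref{lem:interval} gives a $\tau$-short tree on $m$ robots of $I(\tau)$. By maximality it contains a robot of $W$, which we take as $z(I)$.\qed
\end{proof}

\subsection{A random walk through the clusters}

We look for a short random walk on $W$ whose position becomes exponentially less predictable with every step, wherever we start watching it. Sample a hierarchy $\Pi$, and let $D\le m^\kappa$ be its depth. For a sequence $e=(e_1,\dots,e_\ell)$ in $\{1,\dots,D\}^\ell$ and for $s<i$, write $e(s,i)=\min\{e_{s+1},\dots,e_i\}$. The linear program $\mathrm{LP}(e)$ asks for probability distributions $\pi_0,\dots,\pi_\ell$ on $W$ that satisfy the following constraints:
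\begin{align}
&\pi_{i-1}(C)=\pi_i(C) && 1\le i\le\ell,\ C\in\Pi_{e_i},\label{lp1}\\
&\pi_i(v)\le m^{-4(i-s)}\,\pi_i(C) && 0\le s<i\le\ell,\ C\in\Pi_{e(s,i)},\ v\in C\cap W,\label{lp2}
\end{align}
\begin{equation}
\sum_{i=1}^{\ell}\sum_{v\in W}\big(\pi_{i-1}(v)+\pi_i(v)\big)\,d(v,\hub_{e_i}(v))\le\Lambda.\label{lp3}
\end{equation}
There are $D^\ell\le Q^K\le n$ sequences $e$, so we can solve all these programs.

\begin{lemma}\label{lem:feasible}
With probability at least $1/2$ over the choice of $\Pi$, some $\mathrm{LP}(e)$ is feasible.
\end{lemma}

\begin{proof}
Take the first $Q^K$ robots in the in-order of $T$. For $0\le k\le K$, divide them into $Q^k$ intervals of equal size, the \emph{$k$-blocks}. Each of these robots $y$ determines a chain $I_0\supset\dots\supset I_K=\{y\}$ of blocks. We call the passage from $I_{k-1}$ to $I_k$ \emph{step $k$}. The tops of these blocks occur in order on a downward path of $T$. Hence the representatives $z_k=z(I_k)$ satisfy
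\[
\sum_{k=1}^K d(z_{k-1},z_k)\le t+2\tau K=9t .
\]
By Markov's inequality, with probability at least $1/2$ the average over $y$ of $\sum_k d_\Pi(z_{k-1},z_k)$ is at most $18\lambda t$. Assume this happens. Then the sum is at most $\Lambda$ for at least half of the robots $y$. Discard the others. We now thin out the remaining robots twice. A block \emph{survives} as long as it contains a robot that has not been discarded. Tops and representatives are not changed.

First, call step $k$ \emph{quick} for $y$ if $\theta(\tp(I_k))-\theta(\tp(I_{k-1}))\le\tau$. At most $\ell$ steps are not quick. The \emph{signature} of $y$ records, for every $k$, whether step $k$ is quick, and an index $a_k$ that attains $d_\Pi(z_{k-1},z_k)$. There are at most $(2D)^K$ signatures. Keep only the robots with the most frequent one.

Second, process the steps in the order $k=K,\dots,1$. Call a surviving $(k-1)$-block \emph{rich} if it contains at least $m^4$ surviving $k$-blocks, and \emph{poor} otherwise. Keep only the rich blocks or only the poor blocks, whichever retains at least half of the robots, and call step $k$ rich or poor accordingly. Later rounds delete whole larger blocks, so they do not change the type of any $(k-1)$-block that survives them.

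At least $Q^K/(2(4D)^K)\ge (Q/m^{\kappa+1})^K$ robots remain. If $P$ steps are poor, then at most $Q^{K-P}m^{4K}$ robots remain. Thus $Q^P\le m^{(\kappa+5)K}\le Q^{K/4}$, and $P\le\ell$. It follows that at least $2\ell\ge\ell+1$ steps are both rich and quick. Choose such steps $k_0<\dots<k_\ell$.

Descend from the $0$-block by repeatedly choosing a uniformly random surviving sub-block. For the resulting chain put $X_i=z(I_{k_i-1})$, and let $\pi_i$ be the distribution of $X_i$. Since step $k_i$ is rich and quick, $I_{k_i-1}(\tau)$ contains the tops of at least $m^4$ blocks. So $X_i\in W$ by Lemma~\ref{lem:cluster}. Define
\[
e_i=\min\{a_k: k_{i-1}\le k<k_i\}\qquad(1\le i\le\ell).
\]
The partitions are nested, so all representatives from $X_{i-1}$ to $X_i$ lie in one class of $\Pi_{e_i}$. This gives~(\ref{lp1}). Consider the walk that goes from each $z_{k-1}$ to $z_k$ through $\hub_{a_k}(z_k)$. It has length at most $\Lambda$, and between $X_{i-1}$ and $X_i$ it visits the hub of their common class in $\Pi_{e_i}$. The triangle inequality gives~(\ref{lp3}).

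Finally, let $s<i$. A representative lies in its own block, so $X_s$ determines $I_{k_s-1}$ and $X_i$ determines $I_{k_i-1}$. The descent between these two blocks includes the rich steps $k_s,\dots,k_{i-1}$. Hence $\Pr[X_i=v\mid X_s]\le m^{-4(i-s)}$. Moreover, $X_s$ and $X_i$ always share a class of $\Pi_{e(s,i)}$. For the class $C$ of $v$ we obtain $\pi_i(v)\le m^{-4(i-s)}\Pr[X_s\in C]=m^{-4(i-s)}\pi_i(C)$, which is~(\ref{lp2}).\qed
\end{proof}

Conversely, any solution of $\mathrm{LP}(e)$ defines a Markov chain. Draw $Y_0$ from $\pi_0$. For $i=1,\dots,\ell$, draw $Y_i$ from $\pi_i$ conditioned on the class of $Y_{i-1}$ in $\Pi_{e_i}$.

\begin{lemma}\label{lem:chain}
The chain satisfies $\E[\sum_i d(Y_{i-1},Y_i)]\le\Lambda$, and $\Pr[Y_i=v\mid Y_s]\le m^{-4(i-s)}$ for all $s<i$ and $v\in W$.
\end{lemma}

\begin{proof}
By~(\ref{lp1}) and induction, the chain is well defined and $Y_i$ has distribution $\pi_i$. Since $Y_{i-1}$ and $Y_i$ have the same hub in $\Pi_{e_i}$, the first claim follows from~(\ref{lp3}).

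Now condition on $Y_s$, and let $C$ be its class in $\Pi_{e(s,i)}$. The chain stays in $C$ until time $i$. Choose $j\in\{s+1,\dots,i\}$ with $e_j=e(s,i)$. Then $Y_j$ has distribution $\pi_j(\cdot\mid C)$, whatever the value of $Y_{j-1}$. For $j<j'\le i$, the set $C$ is a union of classes of $\Pi_{e_{j'}}$. So by~(\ref{lp1}), step $j'$ turns $\pi_{j'-1}(\cdot\mid C)$ into $\pi_{j'}(\cdot\mid C)$. Therefore $Y_i$ has distribution $\pi_i(\cdot\mid C)$, and~(\ref{lp2}) applies.\qed
\end{proof}

\subsection{Constructing a large tree}

\begin{lemma}\label{lem:round}
From a solution of $\mathrm{LP}(e)$ we can construct in polynomial time, with probability at least $1/3$, a tree on at least $m^\ell$ robots of $U$ with height at most $\alpha t$.
\end{lemma}

\begin{proof}
Take a complete $m$-ary tree with $\ell$ levels below the root; it has $m^\ell\le n$ leaves. Label the root with a sample of $Y_0$. Label the children of every node by independent steps of the chain from the label of that node. The cluster of a node is the cluster containing its label. A node on level $i$ is \emph{spoiled} if another node, on level at most $i$, has the same cluster.

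Let $x$ be a node on level $i$, and let $x'\ne x$ be on level at most $i$. Their lowest common ancestor is on a level $s<i$. Given its label, the labels of $x$ and $x'$ are independent. A cluster has $m$ robots, so by Lemma~\ref{lem:chain} the two nodes have the same cluster with probability at most $m\cdot m^{-4(i-s)}\le m^{-3(i-s)}$. For each $s$ there are at most $2m^{i-s}$ choices of $x'$. As $m\ge9$,
\[
\Pr[x\text{ is spoiled}]\le 2\sum_{j\ge1}m^{-2j}=\frac{2}{m^2-1}\le\frac1{4m}.
\]

Call a leaf \emph{good} if its path from the root has no spoiled node and the labels on this path form a walk of length at most $4\Lambda$. The root is never spoiled and $\ell\le m$, so the first condition fails with probability at most $1/4$. So does the second, by Lemma~\ref{lem:chain}. The expected fraction of good leaves is thus at least $1/2$, and with probability at least $1/3$ this fraction is at least $1/4$.

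Keep the nodes on the paths to good leaves. Their clusters are distinct, and contain at least $m\cdot m^\ell/4\ge m^\ell$ robots. A tree on $m$ robots has $m+1$ unused child positions. We can therefore attach to the cluster of each kept node the roots of the clusters of its kept children. A new arc is at most $4\tau+2\tau$ longer than the distance between the two labels. The height of the resulting tree is at most
\[
4\Lambda+6\tau\ell+2\tau(\ell+1)\le144\lambda t+10t\le\alpha t,
\]
as required.\qed
\end{proof}

We can now finish the proof of Theorem~\ref{thm:large}. After computing the clusters, the algorithm makes $O(\log N)$ independent trials. A trial samples $\Pi$, looks for a feasible $\mathrm{LP}(e)$, and applies Lemma~\ref{lem:round}. If $T$ exists, each trial succeeds with probability at least $1/6$. The tree is large enough because $\ell\log m\ge b\log m/(8q)\ge b/\beta$.

\section{Complete Schedules}\label{sec:schedule}

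Theorem~\ref{thm:large} wakes only a small power of the possible number of robots. We now remove this loss. Let $\rho=\max_v d(r,v)$, which we may assume to be positive. As $\rho\le\OPT\le2n\rho$, we can try $O(\log n)$ values of a parameter $\Delta$ and keep the best complete schedule found. We analyze a value with $\OPT\le\Delta\le2\,\OPT$. Intervals and the function $\theta$ now refer to an optimal tree on $V$.

Our schedule is a sequence of \emph{rounds}. At the end of a round, every awake robot is back at its initial position. In a \emph{doubling round}, every awake robot may wake one arbitrary sleeping robot; this takes time at most $4\Delta$. For $n<2^8$ doubling rounds alone give a constant ratio, so we assume $h:=\lfloor\log n\rfloor\ge8$.

\begin{lemma}\label{lem:dispatch}
Let $H$ be a digraph on $V$, and give each arc $(v,u)$ the length $\deg(v)\,d(v,u)$, where $\deg(v)$ is the out-degree of $v$. All robots within $H$-distance $R$ from the awake robots can be woken in one round of duration $4R$.
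\end{lemma}

\begin{proof}
Take a shortest path forest for these robots whose roots are the awake robots. As soon as it is awake, each robot $v$ visits its children $u_1,u_2,\dots$ in order of distance from $v$. It reaches $u_i$ within time $(2i-1)\,d(v,u_i)\le2\deg(v)\,d(v,u_i)$. So all visits are over by time $2R$, and returning takes no longer.\qed
\end{proof}

\subsection{Waking $\Omega(n/\log n)$ robots}

Define $k_J=h$ and $k_{j-1}=\lfloor k_j/4\rfloor$, where $J$ is chosen so that $k_0<8\le k_1$. Then $4^J\le h$ and $k_1\le31$. For $1\le j\le J$ put $b_j=\lfloor k_j/2\rfloor$ and $\mu_j=\lceil2^{b_j/\beta}\rceil$, so that
\[
2^{k_j/(3\beta)}\le\mu_j\le2^{k_j}.
\]
A \emph{profile} is a sequence $\tau_1,\dots,\tau_J$ of positive integer multiples of $\Delta/J$ whose sum is at most $2\Delta$. There are $\binom{2J}{J}\le h$ profiles, and we try all of them.

Given a profile, we compute for each $j$ a family $\mathcal P_j$ of disjoint trees, each on $\mu_j$ robots and of height at most $\alpha\tau_j$. Starting from $U=V$, we apply Theorem~\ref{thm:large} to $(U,b_j,\tau_j)$ and remove the returned tree from $U$, until the algorithm gives up. With probability $1-O(N^{-2})$, for every $j$, every tree on at least $2^{b_j}$ robots with height at most $\tau_j$ meets a member of $\mathcal P_j$. We assume that this holds. Trees from different families may overlap.

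We then build a flow network whose inner nodes are these trees. A tree of $\mathcal P_j$ has node capacity $4^{k_j}$. The source has an arc to every tree of $\mathcal P_J$, and every tree of $\mathcal P_1$ has an arc to the sink. There is an arc from a tree of $\mathcal P_{j+1}$ to a tree of $\mathcal P_j$ if their roots are at distance at most $3\alpha(\tau_j+\tau_{j+1})$.

\begin{lemma}\label{lem:flow}
For some profile, the network has a flow of value at least $n/(4h)$.
\end{lemma}

\begin{proof}
For $0\le j\le J$, divide the first $2^h$ robots of the in-order into intervals of size $2^{k_j}$, which in this proof we call $j$-blocks. Inside each $j$-block with $j\ge1$, call \emph{early} the $2^{b_j}$ $(j-1)$-blocks whose tops have the smallest values of $\theta$. They form a fraction of at most $2^{-k_j/4}$ of the $(j-1)$-blocks. Since $\sum_{j\ge1}2^{-k_j/4}<1/2$, at least $n/4$ of the $2^h$ robots lie in no early block.

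Let $y$ be such a robot, with blocks $I_0\subset\dots\subset I_J$. The non-negative numbers $\theta(\tp(I_{j-1}))-\theta(\tp(I_j))$ sum to at most $\Delta$. Rounding them up to positive multiples of $\Delta/J$ gives a profile. Hence there is a set $Y$ of at least $n/(4h)$ such robots with the same profile. Fix this profile.

For $y\in Y$, the block $I_{j-1}$ is not early. So $I_j(\tau_j)$ contains the tops of all $2^{b_j}$ early blocks of $I_j$. By Lemma~\ref{lem:interval}, $I_j(\tau_j)$ meets a tree of $\mathcal P_j$. Choose one such tree $f(I_j)$, depending only on $I_j$. Its root is within distance $(\alpha+1)\tau_j$ of $\tp(I_j)$. Also, $d(\tp(I_{j+1}),\tp(I_j))\le\tau_{j+1}$. Therefore $f(I_J),\dots,f(I_1)$ is a path in the network. Send one unit along it for each $y\in Y$. A tree of $\mathcal P_j$ meets at most $\mu_j$ of the $j$-blocks, so it carries at most $\mu_j2^{k_j}\le4^{k_j}$ units.\qed
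\end{proof}

\begin{lemma}\label{lem:stage1}
With probability $1-O(N^{-2})$, we can compute in polynomial time rounds of total duration $O(\alpha\beta\Delta)$ after which $\Omega(n/h)$ robots are awake.
\end{lemma}

\begin{proof}
Take an integral flow of value at least $n/(4h)$, and call a tree \emph{active} if it carries flow. There are at least $n/(4^{32}h)$ active trees in $\mathcal P_1$, so it suffices to wake all active trees. Each active tree chooses as its \emph{parent} a node from which it receives flow. We identify the source with the tree consisting of $r$ alone, and set $\tau_{J+1}=\Delta$. For $j<J$, a parent has at most $4^{k_{j+1}}$ children in $\mathcal P_j$, and $k_{j+1}\le5k_j$. The source has at most $n\le 2^{k_J+1}$ children. In both cases the number of children in $\mathcal P_j$ is at most $2^{10k_j}\le\mu_j^{30\beta}$.

For $j=J,\dots,1$ we wake the active trees of $\mathcal P_j$, treating all parents in parallel. In the first round, the root of each parent is sent to the root of one child, and this child is woken. In each later round, the robots of the children treated so far are sent to the roots of distinct untreated siblings, and these siblings are woken. Each such round multiplies the number of treated children by at least $\mu_j$, or finishes them. So $30\beta+1$ rounds suffice.

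To carry out a round we apply Lemma~\ref{lem:dispatch}. The digraph consists of the arcs of the trees to be woken and the arcs along which robots are sent. The trees within one family are disjoint, so all out-degrees are at most $3$. A robot is sent over a distance of at most $7\alpha(\tau_j+\tau_{j+1})$, and the trees have height at most $\alpha\tau_j$. The round therefore takes time $O(\alpha(\tau_j+\tau_{j+1}))$. Summing over the rounds and over $j$ proves the lemma.\qed
\end{proof}

\subsection{Waking the remaining robots}

Only a factor of $O(h)$ is missing. As $h\le m$, trees of this size can again be found by dynamic programming.

\begin{lemma}\label{lem:stage2}
Suppose that $\Omega(n/h)$ robots are awake. With probability $1-O(N^{-2})$, we can compute in polynomial time rounds of total duration $O(\Delta)$ that wake all robots.
\end{lemma}

\begin{proof}
Let $T$ range over the $\Delta$-short trees on exactly $h$ robots, and consider the linear program
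\[
\max\sum_T x_T\quad\text{subject to}\quad\sum_{T\ni v}x_T\le1\ \ (v\in V),\qquad x\ge0 .
\]
Its dual asks for non-negative prices under which every such tree costs at least $1$. Theorem~\ref{thm:small} is a separation oracle for the dual. Hence the ellipsoid method finds an optimal $x$ with polynomial support in polynomial time~\cite{gls}. By Lemma~\ref{lem:interval}, there are $\lfloor n/h\rfloor$ disjoint trees on $h$ robots with height at most $\Delta$. Thus $n/(2h)\le\sum_T x_T\le n/h$.

Select each tree $T$ independently with probability $x_T$. Let $H$ be the union of the selected trees, with the arc lengths of Lemma~\ref{lem:dispatch}. If $c_v$ selected trees contain $v$, then $\deg(v)\le2c_v$. Condition on the selection of a tree $T$, and let $y\in T$. We have $\E[c_v]\le2$ for all $v\in T$, and $T$ has height at most $2\Delta$. So the path in $T$ from its root to $y$ has expected $H$-length at most $8\Delta$. With probability at least $1/2$, this length is at most $32\Delta$ and $c_y\le8$. In that case call the pair $(T,y)$ \emph{useful}.

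Let $Z$ be the number of robots within $H$-distance $32\Delta$ from the roots of the selected trees. A robot occurs in at most $8$ useful pairs, so $\E[Z]\ge\frac{h}{16}\sum_Tx_T\ge n/32$. Since $Z\le n$, we have $Z\ge n/64$ with probability at least $1/64$. More than $128n/h$ trees are selected with probability at most $1/128$. Hence $O(\log N)$ repetitions yield, with the required probability, a selection of at most $128n/h$ trees with $Z\ge n/64$.

A constant number of doubling rounds wakes the roots of these trees. Lemma~\ref{lem:dispatch} then brings the number of awake robots to $n/64$, and six more doubling rounds wake the rest.\qed
\end{proof}

Lemmas~\ref{lem:stage1} and~\ref{lem:stage2} together prove the following theorem.

\begin{theorem}\label{thm:main}
On $(\kappa,\lambda)$-separable instances, Freeze-Tag has a randomized polynomial-time algorithm that returns an $O(\kappa\lambda)$-approximation with probability $1-O(N^{-2})$.
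\end{theorem}

\section{Trees, Planar Graphs, and Excluded Minors}

It remains to construct hierarchies. We start with graphs of small treewidth.

\begin{lemma}\label{lem:tw}
Suppose that the robots are mapped to vertices of a connected weighted graph $H$ with $\nu$ vertices and treewidth $\omega$, and that the resulting distances $d_H$ satisfy $d_H\ge d$. In polynomial time we can compute a hierarchy $\Pi$ of depth $O(\omega\log^2\nu)$ with $d_\Pi\le2d_H$.
\end{lemma}

\begin{proof}
Compute a tree decomposition of width $O(\omega\log\nu)$~\cite{bghk}. Some bag separates $H$ into components with at most $\nu/2$ vertices each. Arrange its vertices in a path, and hang recursively constructed trees for the components below this path. We get a rooted tree $F$ on the vertices of $H$, of arbitrary degree and with $O(\omega\log^2\nu)$ levels, in which every edge of $H$ joins an ancestor to a descendant.

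Number the levels of $F$ from $1$. For each vertex $p$ on level $a$, the robots mapped into the subtree of $p$, if any, form a class of $\Pi_a$. Its hub is a robot closest to $p$ in $H$. Each robot mapped above level $a$ forms a class of $\Pi_a$ by itself, and is its own hub.

Let $x$ and $y$ be robots. The highest vertex $p$ of a shortest path between them in $H$ is an ancestor of all vertices on this path. If $p$ is on level $a$, then $x$ and $y$ share a class of $\Pi_a$. By the choice of its hub, $d(x,\hub_a(x))\le d_H(x,\hub_a(x))\le2d_H(x,p)$, and likewise for $y$. Hence $d_\Pi(x,y)\le2d_H(x,y)$.\qed
\end{proof}

For excluded minors we use an embedding theorem of Cohen-Addad, Le, Pilipczuk, and Pilipczuk. The \emph{aspect ratio} of a graph is its largest distance divided by its smallest distance between distinct vertices.

\begin{theorem}[\cite{clpp}]\label{thm:embed}
Fix a graph $M$. There is a randomized polynomial-time algorithm that, given $\varepsilon>0$ and an edge-weighted $M$-minor-free graph $G$ with $\nu$ vertices and aspect ratio $\Phi$, maps the vertices of $G$ into an edge-weighted graph $H$ of treewidth polynomial in $1/\varepsilon$, $\log\nu$, and $\log\Phi$. For all vertices $u,v$ of $G$, we always have $d_H(u,v)\ge d_G(u,v)$, and $\E[d_H(u,v)]\le(1+\varepsilon)\,d_G(u,v)$.
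\end{theorem}

\begin{theorem}\label{thm:classes}
Freeze-Tag has a randomized polynomial-time $O(1)$-approximation algorithm on
\begin{enumerate}
\item[(i)] graphs of treewidth $(\log N)^{O(1)}$, in particular trees, and
\item[(ii)] graphs that exclude a fixed minor, in particular planar graphs.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (i), Lemma~\ref{lem:tw} with $H=G$ shows that the instances are $(O(1),2)$-separable, and Theorem~\ref{thm:main} applies.

In case (ii), raise every edge length below $\rho/N^2$ to $\rho/N^2$, and lower every edge length above $2\rho$ to $2\rho$. All distances between robots were at most $2\rho$, so none of them decreases. None increases by more than $\rho/N$. Hence the optimum grows by at most $\rho\le\OPT$, and a tree on $V$ is no higher under the old distances than under the new ones. The new aspect ratio is at most $2N^3$. By Theorem~\ref{thm:embed} with $\varepsilon=1/2$ and Lemma~\ref{lem:tw}, the new instances are $(O(1),3)$-separable, and Theorem~\ref{thm:main} applies again.\qed
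\end{proof}

We end with two consequences.

\begin{corollary}\label{cor:polygon}
Freeze-Tag has a randomized polynomial-time $O(1)$-approximation algorithm for robots in a polygon with holes, under geodesic distance.
\end{corollary}

\begin{proof}
Draw all segments inside the domain that join two robots, two corners, or a robot and a corner, and subdivide them at their intersections. This gives a planar graph of polynomial size with the same distances between robots. Round its edge lengths up to rationals, losing a factor of at most $2$, and apply Theorem~\ref{thm:classes}.\qed
\end{proof}

In the degree-bounded minimum diameter spanning tree problem we are given a set $X$ of points in a metric and degree bounds $B_x$ for $x\in X$. We seek a spanning tree of the complete graph on $X$ that respects the bounds and has minimum diameter. For uniform bounds $B$, the ratio obtained in~\cite{kls} is $O(\sqrt{\log_B|X|})$.

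\begin{corollary}
In the metrics of Theorem~\ref{thm:classes} and Corollary~\ref{cor:polygon}, the degree-bounded minimum diameter spanning tree problem with arbitrary bounds $B_x\ge3$ has a randomized polynomial-time $O(1)$-approximation algorithm.
\end{corollary}

\begin{proof}
We may assume $B_x\le|X|+2$. Place $B_x-2$ robots at each point $x$, and try every point as the position of $r$. Root an optimal spanning tree at a leaf. A robot arriving at $x$ can wake all robots there, after which $B_x-1$ robots are available for the children of $x$. So for this root, the optimal makespan is at most the optimal diameter.

Conversely, consider a schedule. For a point $x$ other than the root, let its \emph{visitor} be the first robot to wake a robot at $x$. Let the parent of $x$ be the previous point of which this robot was the visitor, or its initial position if there is no such point. Each robot contributes at most one child to a point, so $x$ has at most $(B_x-2)+1$ children. We obtain a spanning tree that respects the bounds, and whose diameter is at most twice the makespan.\qed
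\end{proof}

\end{document}
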